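# A short proof of Wang's theorem on global expanding Euler flows in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang proved that nearly radial, expanding, irrotational $H^4$ data on a shell surrounded by a constant state launch a global exterior Euler flow, which rarefies at null infinity. We give a short proof that commutes the equation for the velocity potential only with translations, rotations and scaling. We also obtain two-sided logarithmic bounds for the null lapse along every outgoing ray.

## 1. Introduction

Consider a gas with pressure $A\rho^\gamma$, $\gamma\ge1$. Put $\varrho=\log(\rho/\bar\rho)$, $c=c_*e^{(\gamma-1)\varrho/2}$, $\wp=(\gamma+1)/2$ and $\mathbf T=\partial_t+v\cdot\nabla$. The equations are
$$\mathbf T\varrho=-\operatorname{div}v,\qquad \mathbf Tv=-c^2\nabla\varrho,\qquad\operatorname{curl}v=0.$$
We write $x=r\omega$, $\partial=(\partial_t,\nabla)$, $\Omega=x\times\nabla$, $\Delta_S=\sum_a\Omega_a^2$, $v_r=v\cdot\omega$ and $D_\pm=\mathbf T\pm c\partial_r$. The symbol $\Omega^l$ stands for all products of $l$ rotations.

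Fix $u_0\in[2,5)$. The data $\Phi=(\varrho,v)$ are given at $t=0$ on $\Sigma=\{u_0\le r\le5\}$ and vanish for $r\ge5$. The optical function solves $\mathbf Tu+c|\nabla u|=0$ with $u|_{t=0}=r$. Set
$$n=\nabla u/|\nabla u|,\qquad L=\mathbf T+c\,n\cdot\nabla,\qquad \mathbf b=(c|\nabla u|)^{-1}.$$
The integral curves of $L$ are the outgoing null geodesics, or *rays*, and $\mathbf b$ is the null lapse. Let $\check c(u)$ be the initial mean of $c$ on $\{r=u\}$. Wang's vector fields are $\hat S=(t+u/\check c)L$ and $\hat\Omega_a=\Omega_a-(\Omega_a\cdot n)n$. Her expansion function is
$$q=\big(\varrho-\check c^{-1}rD_-\varrho\big)\big|_{t=0},\qquad q_0=\inf_\Sigma q.$$
In the following hypotheses, norms are in $L^2(\Sigma)$ and time derivatives are computed from the equations.

* **(A0)** $(\partial_t+c_*\partial_r)^k\Phi=0$ on $r=5$ for $0\le k\le3$.
* **(A1)** $\sum_{j=1}^4\|\nabla^j\Phi\|^2\le\mathcal A_0^2$.
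* **(A3)** The following norms are at most $\varepsilon$: $\|X_1\cdots X_j\Phi\|$ for $1\le j\le4$ and $X_i\in\{\hat S,\hat\Omega\}$; $\|(\mathbf T,\nabla)\hat\Omega^l\varrho\|$ for $l=1,2,3$; and $\|(\mathbf T,\nabla)\hat\Omega^l\mathbf T\varrho\|$ for $l=1,2$.

**Theorem 1.** *There are $C_1,C_3$, depending only on $c_*$, and $\varepsilon_0=\varepsilon_0(\mathcal A_0,c_*,\gamma,u_0)>0$, with the following property. Assume (A0), (A1) and (A3) with $0<\varepsilon\le\varepsilon_0$. Then $q_0\le\varepsilon^{1/2}$. If also $q_0>C_1\varepsilon$, then:*

1. *A unique classical solution exists for all $t\ge0$ and $u_0\le u\le5$. It joins the constant state continuously across $u=5$.*
2. *Along every ray, with $q$ evaluated at its initial point,*
$$C_3^{-1}\le\frac{\mathbf b}{1+\wp\,q\log(1+t/2)}\le C_3 .$$

This contains the main theorem of [W]. The condition $q_0>C_1\varepsilon$ combines her (A2) and (A4). Her rarefaction statement also assumes (A5), that $\check c^{-1}c^{-1}rD_-\varrho<-C_2\varepsilon^{1/2}$ at the initial point. With $C_2=1/c_*$, this and (2.4) below give $q\ge\frac12\varepsilon^{1/2}$. Part 2 then yields her bound $\mathbf b\gtrsim\varepsilon^{1/2}(\mathcal A_0^{-1}+\wp\log(1+t/2))$.

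**Conventions in the statement.**

* Condition (A0) makes explicit the matching with the constant state used in [W]. Her section on the initial slice uses that $X_1\cdots X_j\Phi$ vanishes at $r=5$ for $j\le3$. The condition is automatic for data that are $H^4$ across $r=5$. It also permits the jump of $\partial_r\Phi$ there that $q_0>0$ forces.
* As in [W], $u_0$ is fixed. Some dependence on it is unavoidable: restricting fixed data to thinner and thinner shells sends $\varepsilon$, but not $q_0$, to zero. It matters that $C_1$ is independent of $u_0$, since large ratios $q_0/\varepsilon$ occur on thin shells.
* The solution is $C^1$ up to the boundary. It is $H^4$ with a weight that degenerates only at the front $u=5$. We do not claim an unweighted $H^4$ bound at the front.

**Previous work.** The only proof of this theorem that I know is Wang's. It uses acoustical geometry in the tradition of Christodoulou [C]: curvature decompositions, Hodge systems, renormalized Raychaudhuri equations, and three orders of commutation with $\hat S$ and $\hat\Omega$. Yu [Y] constructed global solutions from asymptotic data. The later global results of Zhang [Z] and Abbrescia–Speck–Yu [ASY] assume spherical symmetry. Klainerman–Wang–Yang–Yu [KWYY] proved shock formation for small smooth compactly supported data.

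**What is new.** The proof below needs none of that geometric machinery. It has three main ingredients.

* The hypotheses force $C^1$ smallness, whatever $\mathcal A_0$ is.
* Powers of the distance to the front let ordinary translations serve as commutators despite the gradient jump.
* A constant weight on the rotations keeps track of their extra smallness within the same energy.

Part 2 is also stronger than its counterpart in [W]: it is two-sided and does not need (A5).

The commuting fields are Klainerman's [K]. Combining slowly growing energies with sharp transport estimates follows Lindblad [L]. The quantity $q$ comes from [W]. The near conservation of the lapse times the transversal derivative comes from [C, W]. Section 6 uses devices of Rendall [R] and Rauch–Massey [RM]. We assume only textbook analysis (Sobolev, trace, Hardy, Moser and maximal inequalities, and Borel's lemma) and local existence for smooth hyperbolic Cauchy problems [T].

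## 2. Reduction to the potential

Rescale time and velocity so that $c_*=1$, and shift the initial time to $t=5$. This preserves $q$. It changes $\varepsilon$, $\mathcal A_0$, $\mathbf b$ and the logarithm in Theorem 1 only by factors controlled by $c_*$. The front is now $s=0$, where $s=t-r$. Put $L_0=\partial_t+\partial_r$.

From now on $K$ denotes absolute constants. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\gamma$, $u_0$ and the $H^4$ bound. We always take $\varepsilon$ small in terms of these.

Write $v=\nabla\phi$ and $\phi_t+\frac12|\nabla\phi|^2=-\mathfrak h$, where $\mathfrak h=\int_0^\varrho c^2$. The Euler equations become $P\phi=0$, with
$$P=\partial_t^2+2v\cdot\nabla\partial_t+v^iv^j\partial_i\partial_j-c^2\Delta,\qquad c^2=1-(\gamma-1)\big(\phi_t+\tfrac12|\nabla\phi|^2\big).\tag{2.1}$$

**Theorem 2.** *There is an absolute constant $C_0$ such that the following holds for $0<\varepsilon\le\varepsilon_0(M,\gamma,u_0)$. Suppose $(\phi,\phi_t)|_{t=5}\in H^5\times H^4(\Sigma)$ satisfies*

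* **(H0)** *$\partial\phi=0$ and $L_0^k\phi=0$ on $r=5$ for $0\le k\le4$;*
* **(H1)** *$\|\partial\phi\|_{H^4}\le M$ and $\|\partial\phi\|_{L^2}+\sum_{l=1,2}\|\partial\Omega^l\phi\|_{H^2}\le M\varepsilon$;*
* **(H2)** *$\sum_{l=2,3}\|\nabla\partial\Omega^l\phi\|_{L^2}\le\varepsilon$ and $Q:=D_-(r\phi_t)\ge C_0\varepsilon$.*

*Then a $C^2$ solution $\phi$ and a $C^1$ optical function exist for all $t\ge5$ and $u_0\le u\le5$, with $\phi=\partial\phi=0$ on the front. Moreover $\|\min(s,1)^{3/2}\nabla^j\partial\phi(t)\|_{L^2}\lesssim t^{1/10}$ for $j\le4$, and along every ray*
$$\tfrac15\le\frac{\mathbf b}{1+\wp\,Q\log(t/5)}\le2.\tag{2.2}$$

We first record some consequences of (H0) and (H1) at $t=5$. Interpolation gives
$$\|\partial\phi\|_{H^j}\lesssim\varepsilon^{1-j/4},\qquad\|\partial\Omega\phi\|_{H^3}\lesssim\varepsilon^{1/2}.\tag{2.3}$$
For the second bound, extend to $\mathbb R^3$ by a radial extension operator, which commutes with $\Omega$. Then use $\|\Omega_af\|_{H^j}^2\le\|f\|_{H^{j+1}}\|\Omega_a^2f\|_{H^{j-1}}$.

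Since $H^2(\mathbb S^2)\subset L^\infty$, on every radial segment we have $\|\partial\phi\|_{L^2_r}\lesssim\varepsilon$ and $\|\partial^2\phi\|_{H^1_r}\lesssim\varepsilon^{1/2}$. Now use $\|f'\|_\infty\lesssim\|f\|_2^{1/4}\|f\|_{H^2}^{3/4}$ on segments, together with $H^1_r\subset C^{1/2}$ and $H^2(\Sigma)\subset C^{1/2}$. With $S=t\partial_t+r\partial_r-1$, this gives
$$|\partial\phi|+|\partial^2\phi|\lesssim\varepsilon^{5/8},\qquad|\partial S\phi|\lesssim\varepsilon^{1/2}s^{1/2},\qquad|\partial\Omega\phi|\lesssim\varepsilon s^{1/2}.\tag{2.4}$$

**Proof that Theorem 2 implies Theorem 1.** The shell is simply connected, so $\phi$ exists. Normalize it to vanish on $r=5$. Then (A0) gives (H0), and (A1) bounds $\|\partial\phi\|_{H^4}$ and $\|\Phi\|_{C^2}$. At the initial time $\hat\Omega=\Omega$ and $L=D_+$.

*The $L^2$ norm.* Let $\sigma=\int_0^\varrho c$. The momentum equation gives
$$\partial_r(v-\sigma\omega)=c^{-1}Lv+c(\nabla-\omega\partial_r)\varrho .$$
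Integrating from $r=5$ yields $\|v-\sigma\omega\|\lesssim\varepsilon$. By Poincaré's inequality, $v$ and $\sigma$ are within $O(\varepsilon)$ of their spherical means in $L^2$. Since $\omega$ has mean zero, it follows that $\|\Phi\|\lesssim\varepsilon$. Interpolation now gives $\|\Phi\|_{C^2}=o(1)$. Repeating the argument with $c=1+o(1)$ gives $\|\Phi\|\le K\varepsilon$.

*The potential.* Let $f=\Omega^l\phi$ with $l=1,2$. Since $\Omega\phi=x\times v$ and $\partial_r\phi=\omega\cdot v$, the norms of $\Omega^{\le3}f$ and $\partial_r\Omega^{\le2}f$ are at most $K\varepsilon$. The function $\Delta f=-\Omega^l\mathbf T\varrho$ has zero spherical means, so (A3) gives $\|\Delta f\|_{H^1}\le K\varepsilon$. Solving for $\partial_r^2f$ yields $\|\Omega^l\phi\|_{H^3}\le K\varepsilon$.

*The enthalpy.* The chain rule gives $\|\Omega^l\mathfrak h\|_{H^1}\le K\varepsilon$ for $l=1,2,3$. Put $g=\mathbf T\varrho=-\Delta\phi$, which is bounded in $H^3$. Then
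$$\Delta\mathfrak h=\mathbf Tg-|\nabla^2\phi|^2 .$$
Initially $\Omega u=0$ and $\partial_tu=-(v_r+c)$. Hence $[\mathbf T,\hat\Omega]=\zeta\cdot\nabla$ there, with
$$\zeta=\Omega(v_r+c)\,\omega-\nabla\Omega\phi,\qquad\|\zeta\|_{H^1}\lesssim\varepsilon.$$
Therefore $\|\Omega^l\mathbf Tg-\mathbf T\hat\Omega^lg\|\lesssim\|\zeta\|_{H^1}\|g\|_{H^3}\lesssim\varepsilon$ for $l=1,2$. Using $\Omega|\nabla^2\phi|^2=2\nabla^2\phi:\nabla^2\Omega\phi$, we get $\|\Delta\Omega^l\mathfrak h\|\lesssim\varepsilon$, and so $\|\Omega^l\mathfrak h\|_{H^2}\lesssim\varepsilon$.

Since $H^2$ is an algebra, $\|\Omega^l|\nabla\phi|^2\|_{H^2}=o(\varepsilon)$ for $l=1,2$. Thus (H1) and the first half of (H2) hold with $K\varepsilon$ in place of $\varepsilon$. By (2.4), $|q|\lesssim\varepsilon^{5/8}$ and $Q=q+O(\varepsilon^{5/4})$. So Theorem 2 applies when $q_0>2KC_0\varepsilon$, and it gives existence and part 2.

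*Uniqueness.* In the variables $(\sigma,v)$ the equations read $\mathbf T\sigma+c\operatorname{div}v=0$ and $\mathbf Tv+c\nabla\sigma=0$. Let $V=(\dot\sigma,\dot v)$ be the difference between our solution and a locally Lipschitz one with the same data and the same values on the front. On bounded time intervals,
$$\partial_t|V|^2+\operatorname{div}\big(v|V|^2+2c\dot\sigma\dot v\big)=O(|V|^2).$$
The inner boundary moves with normal speed $v\cdot n+c$, so its flux has the favourable sign. Gronwall's inequality gives $V=0$. ∎

## 3. The bootstrap

In Sections 3–5, $\phi$ is a smooth solution for $5\le t\le T$ and $u_0\le u\le5$. Its data satisfy (H0)–(H2), and $\phi=\partial\phi=0$ on the front. We assume that the level sets of $u$ are smooth graphs $r=R(t,u,\omega)$, with $R_u>0$ and $R(t,5,\omega)=t$.

With $p=\Omega R$, the eikonal equation is
$$R_t=H(t,R,\omega,p),\qquad H=\phi_r-r^{-2}p\cdot\Omega\phi+c\sqrt{1+r^{-2}|p|^2}.\tag{3.1}$$
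In the coordinates $(t,u,\omega)$,
$$L=\partial_t-H_p\cdot\Omega,\qquad LR_u=H_rR_u,\qquad\mathbf b=\frac{R_u}{c\sqrt{1+r^{-2}|p|^2}}.\tag{3.2}$$
The time slice is $\Sigma_t=\{0\le s\le h\}$, where $h=t-R(t,u_0,\omega)$. Set
$$d=5-u_0,\quad a=d/4,\quad w=\min(s,a),\qquad\delta=\varepsilon^{0.02},\quad\eta=\varepsilon^{0.45},\quad\mu=(\delta\eta)^{-1}.$$
Note that $\mu^2\varepsilon=\delta^3$.

**Norms.** Consider words $\Gamma^I=\nabla^kS^j\Omega^l$ of length $|I|=k+j+l\le4$. We write $k_I$ for $k$ when needed. Define
$$\mu_I=\mu^{\min(l,2)},\qquad\Psi_I=\mu_I\,t\,\partial\Gamma^I\phi,\qquad U_I=w^{(k-1)/2}|\Psi_I|,\qquad N_i=\sum_{|I|\le i}U_I .$$
With $\mathbf e[\psi]=(\mathbf T\psi)^2+c^2|\nabla\psi|^2$, the energies are
$$e_I^2=\mu_I^2\int_{\Sigma_t}W_I\,\mathbf e[\Gamma^I\phi]\,dx,\qquad W_I=\begin{cases}w^{k-3/2},&|I|\le3,\\ w^{\max(k-1,0)},&|I|=4.\end{cases}$$
We group them into three sums, $A\le B\le E$:

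* $A^2$ is the sum of $e_I^2$ over $|I|\le2$ and over $|I|=3$ with $k\ge2$;
* $B^2$ is the sum over $|I|\le3$;
* $E^2$ is the sum over $|I|\le4$.

**Bootstrap assumptions.** On $[5,T]$,
$$N_1\le\eta,\qquad t|\partial\phi_t|\le\varepsilon^{0.6},\tag{B1}$$
$$E\le\delta^{-1}t^{1/4},\tag{B2}$$
$$d/2\le h\le\tfrac72+\log(t/5),\qquad|\Omega R|+|\Omega^2R|\le t^{1/4}.\tag{B3}$$

**Proposition 3.** *These inequalities hold at $t=5$. If they hold on $[5,T]$, then they hold there strictly, $E\lesssim t^{1/10}$, and (2.2) holds.*

The proof occupies Sections 3–5. We write $\Lambda$ for any factor $Ct^{C\eta}(\log t)^C$. Only finitely many occur, so each is at most $Ct^{1/10}$ for small $\varepsilon$.

By (B3), $0.3t\le r\le t$ and $s\le\Lambda$. Thus $e_I^2\approx\int W_I|\Psi_I|^2\,ds\,d\omega$. Unless indicated otherwise, norms now use the measure $ds\,d\omega$. With $d\nu=w^{-1/2}ds\,d\omega$, we have $e_I\approx\|U_I\|_{L^2(\nu)}$ for $|I|\le3$.

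Let $Z$ denote $S$ or $\Omega$. We use three elementary facts.

* These fields are tangent to the front, so $\Gamma^I\phi=O(s^{2-k})$ when $k\le1$.
* $|\Omega\Psi_I|$ is bounded by a sum of terms $|\Psi_J|$ with $k_J=k_I$ and $|J|\le|I|+1$. If $l\le1$, those with $|J|=|I|+1$ carry a factor $\mu^{-1}$.
* The identity $tL_0=S+1+s\partial_r$ lets us exchange $\partial_t$ and $\partial_r$. For $\bar\partial=(L_0,r^{-1}\Omega)$ it gives
$$|\bar\partial f|\lesssim t^{-1}\big(|f|+|Zf|+s|\nabla f|\big),\qquad\text{hence}\quad|\bar\partial\partial\phi|\le\Lambda\eta t^{-2}.\tag{3.3}$$

**Commutation.** Equation (2.1) has the form
$$(\partial_t^2-\Delta)\phi+\mathcal N_2(\phi,\phi)+\mathcal N_3(\phi,\phi,\phi)=0,$$
with rotation invariant forms $\mathcal N_2(f,g)\sim\partial f\,\nabla\partial g$ and $\mathcal N_3(f,f',g)\sim\partial f\,\partial f'\,\nabla\partial g$. It is also invariant under $\phi\mapsto\lambda^{-1}\phi(\lambda t,\lambda x)$. Hence $\Gamma^I\phi$ satisfies the equation obtained by distributing the letters of $\Gamma^I$ over the arguments by Leibniz's rule. The terms with all letters on the last argument complete $P\Gamma^I\phi$.

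**The initial time.** At $t=5$, (B3) is clear and (B1) follows from (2.4). Eliminate time derivatives using the commuted equation, and apply (H1), (2.3) and the Sobolev product rule. This gives $\|\Psi_I\|_{H^{4-|I|}}\lesssim1$. For $|I|\le3$ it also gives $\|\Psi_I\|_{L^2}\lesssim\varepsilon^{1/4}$ if $l\le1$, and $\|\Psi_I\|_{H^1}\lesssim\mu^2\varepsilon$ if $l\ge2$.

For $|I|\le3$ we have $e_I\lesssim\|\Psi_I\|_{L^2}^{1/4}\|\Psi_I\|_{H^1}^{3/4}$. This follows from Hardy's inequality if $k=0$ and from the trace inequality if $k=1$, and it is trivial otherwise. Since $\varepsilon^{1/16}\le\delta^3$,
$$B(5)\lesssim\delta^3,\qquad E(5)\lesssim1.\tag{3.4}$$

**The slope of the cones.** From (3.1), (B1) and (B3),
$$H_r=\partial_r(v_r+c)+O(t^{-2}|p|),\qquad|H_p|\lesssim t^{-7/4},\qquad|\Omega H|\lesssim\eta^2w^{1/2}/t.\tag{3.5}$$
Here $\Omega H$ is taken at fixed $r$ and $p$. Since $v_r+c=1$ on the front,
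$$Ls\ge1-v_r-c\ge s\inf_{\Sigma_t}\partial_r(v_r+c).\tag{3.6}$$
Thus $w(t')\le\Lambda w(t)$ along a ray when $t'\le t$. Differentiating (3.1) gives $Lp=\Omega H+H_rp+O(|H_p||p|)$, and $p=0$ initially. Therefore
$$|\Omega R|\le\Lambda\eta^2w^{1/2}.\tag{3.7}$$

## 4. Energy estimates

**Lemma 4.** *On $\Sigma_t$:*

(a) *$w^{1/4}N_2\le\Lambda B^{1/3}E^{2/3}$.*

(b) *$\|U_I\|_{L^4(\nu)}\le\Lambda A^{1/4}B^{3/4}$ if $|I|=2$ and $k=0$.*

(c) *$\mu_It|\Gamma^I\phi|\le\Lambda t^{1/2}w^{1/2}E$ if $|I|\le3$ and $k=0$.*

(d) *$\|U_I\|_{L^4(\nu)}^2\lesssim\eta A$ if $|I|=2$ and $k\ge1$.*

*Proof.* For (c), put $F=\mu_It\Gamma^I\phi$. The functions $F_{ss}$, $\Omega^{\le1}F_s$, $\Omega^{\le1}F$ and $t^{-1}\Omega^2F$ have $L^2$ norm at most $\Lambda E$. For the third we integrate from the front, and for the last we use $|\Omega^2F|\le t|\nabla\Omega F|$.

*Away from the front.* On $\{a\le s\le h\}$ the weights are constant. By (B3) and (3.7), the map $(s,\omega)\mapsto(\frac{s-a}{h-a},\omega)$ onto $[0,1]\times\mathbb S^2$ is bi-Lipschitz with constant $\Lambda$. Hence $H^1\subset L^6$, $W^{1,6}\subset C^{1/2}$ and $\|f\|_\infty^2\lesssim\|f\|_6\|f\|_{W^{1,6}}$ hold there with constants $\Lambda$. Consequently
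$$\|f\|_4\le\Lambda\|f\|_2^{1/4}\|f\|_{H^1}^{3/4},\qquad\|f\|_\infty^2\le\Lambda\|f\|_{H^1}\|f\|_{H^2},\qquad\|f\|_{C^{1/2}}\le\Lambda\|f\|_{H^2}.\tag{4.1}$$
This proves (a)–(c) in this region.

*Near the front.* Let $s\le a$, and write $|f|_i$ for the $H^i(\mathbb S^2)$ norm. We have $\sup_\omega|f|\lesssim|f|_0^{1/3}|f|_{3/2}^{2/3}$. Using a cutoff that vanishes at $2a$,
$$|f(s)|_0^2\lesssim\int_s^{2a}|f|_0\big(|f|_0+|f_s|_0\big),\qquad|f(s)|_{3/2}^2\lesssim\int_s^{2a}|f|_2\big(|f|_1+|f_s|_1\big).$$

Take $f=\Psi_I$ with $|I|\le2$. If $k\ge1$, these give $s^{k-1}|f|_0^2\lesssim B^2$ and $s^{k-1/2}|f|_{3/2}^2\lesssim E^2$. So $s^{1/6}U_I\lesssim B^{1/3}E^{2/3}$. If $k=0$, then $|f|_{3/2}\lesssim E$ and $|f|_0\le\int_0^s|f_s|_0\lesssim s^{3/4}B$. This proves (a).

For $k=0$ we also have $|f|_0^2\le2\int_0^s|f|_0|f_s|_0\lesssim sAB$. Then (b) follows from
$$\int_0^as^{-5/2}\|f\|_{L^4(\mathbb S^2)}^4\,ds\lesssim\int_0^as^{-5/2}|f|_0^2|f|_1^2\,ds\lesssim AB^3.$$
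For (c), use $|F|_{3/2}^2\le\Lambda tE^2$ and $|F|_0\lesssim s^{3/2}E$. The latter holds because $F=F_s=0$ at $s=0$.

*Proof of (d).* Here no factor $\Lambda$ may be lost, so we work on radial segments, using pointwise interpolation as in [MS]. Put $i=k-1\in\{0,1\}$. We must estimate components $G$ of $w^{i/2}\nabla f$, where $f$ is a component of some $\Psi_J$ with $|J|=1$ and $k_J=i$.

By (B1), $|f|\le\eta w^{(1-i)/2}$. By (a) and (B2), the angular part of $G$ is
$$\lesssim t^{-1}w^{1/2}(\mu^{-1}N_2+N_1)\lesssim\eta.$$
Let $\xi=\int_0^sw^{-1/2}$, so that $d\nu=d\xi\,d\omega$. By the mean value theorem, every $\xi$-interval of length $\ell$ contains a point where $w^{i/2}|f_s|\le4\eta/\ell$. For $i=1$ this is immediate. For $i=0$, note that $w^{1/2}$ is concave in $\xi$, so the interval has $s$-length at least $\frac\ell2\max w^{1/2}$.

With $\mathcal M$ the maximal operator in $\xi$, it follows that $|G|\le C\eta/\ell+\ell\,\mathcal MG_\xi$ for all $\ell\le\sqrt a$. Optimizing in $\ell$ gives $G^2\lesssim\eta(\mathcal MG_\xi+|G|)$.

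Finally, $\|G_\xi\|_{L^2(\nu)}\lesssim A$. For $i=1$ this uses Hardy's inequality $\int_0^as^{-1/2}g^2\lesssim\int_0^as^{3/2}(g_s^2+g^2)$ with $g=\nabla f$. The $L^2$ maximal inequality finishes the proof. ∎

**Lemma 5.** *$B\le\Lambda\delta^3$ and $E\le\Lambda$. In particular, $N_2\le\Lambda w^{-1/4}$.*

*Proof.* Let $\psi=\Gamma^I\phi$ and $\mathbf j=v\,\mathbf e-2c^2\,\mathbf T\psi\,\nabla\psi$. Direct calculation gives
$$\partial_t\mathbf e+\operatorname{div}\mathbf j=2\,\mathbf T\psi\,P\psi+O(\eta/t)\,\mathbf e,\qquad|\mathbf j-v\mathbf e|\le c\,\mathbf e,$$
$$\mathbf e-\mathbf j\cdot\omega=|\bar\partial\psi|^2+O(\eta s/t)\,\mathbf e .$$
Multiply the first identity by $W=W_I(s)$ and integrate. The inner boundary has normal speed $v\cdot n+c$, so its flux has the favourable sign. The flux $W(\mathbf e-\mathbf j\cdot\omega)$ tends to zero at the front: if $k\ge2$ then $W\to0$, and if $k\le1$ then $\mathbf e-\mathbf j\cdot\omega=O(s^{3-2k})$. Hence
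$$\frac d{dt}\int W\mathbf e\,dx\le\int\Big(\frac{C\eta}tW\mathbf e+2W|\mathbf T\psi||P\psi|+W'|\bar\partial\psi|^2\Big)dx.\tag{4.2}$$

If $k\le1$, then $W'\le0$. If $k\ge2$, then $W'$ is supported in $s\le a$, and (3.3) gives
$$\mu_It|\bar\partial\psi|\lesssim t^{-1}\Big(s\sum_{k_J=k}|\Psi_J|+\sum_{k_J=k-1}|\Psi_J|\Big),\qquad|J|\le|I|.$$
In the first sum $s^2W'\lesssim W_J$, and in the second $W'\lesssim W_J$. Therefore
$$(e_I^2)'\lesssim\frac\eta te_I^2+\frac1{t^2}\sum_{|J|\le|I|}e_J^2+\frac1te_I\|F_I\|_2,\qquad F_I=\mu_It^2W_I^{1/2}P\Gamma^I\phi.\tag{4.3}$$

The weights $\mu_I$ are submultiplicative. So the quadratic terms of $\mu_It^2w^{(k-1)/2}P\Gamma^I\phi$ are bounded by products $U_JU_{J'}$ with
$$|J|,|J'|\ge1,\qquad|J|+|J'|=|I|+1,\qquad k_J+k_{J'}=k+1.$$
A cubic term is bounded by $t^{-1}w^{1/2}$ times three factors $U$ of total length $|I|+1$. If one factor has length zero, discard it to get a product of the previous kind. Otherwise the term is $\lesssim\eta N_2$ for $|I|\le3$, and $\lesssim N_2N_3$ for $|I|=4$.

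By (B1), products with a factor of length one contribute $\eta A$, $\eta B$ or $\eta E$, according to the sum to which $I$ belongs. The remaining products are estimated as follows.

* In $A$, both factors have length two and contain $\nabla$. Lemma 4(d) gives $\|F_I\|_2\lesssim\eta A$.
* In $B$, both have length two and at least one contains $\nabla$. Lemma 4(b) and (d) give $\|F_I\|_2\lesssim\eta B+\Lambda\eta^{1/2}A^{3/4}B^{3/4}$.
* For $|I|=4$, use $\|N_2N_3\|_2\lesssim\|w^{1/4}N_2\|_\infty B$ and Lemma 4(a). This gives $\|F_I\|_2\lesssim\eta E+\Lambda B^{4/3}E^{2/3}$.

Now apply Gronwall's inequality three times. First, by (B2),
$$(A^2)'\lesssim\eta t^{-1}A^2+\delta^{-2}t^{-3/2},$$
so $A\le\Lambda/\delta$. Next,
$$B'\lesssim(\eta t^{-1}+t^{-2})B+\Lambda t^{-1}\eta^{1/2}\delta^{-3/4}B^{3/4}.$$
By (3.4), $B\le\Lambda(\delta^3+\eta^2\delta^{-3})\le\Lambda\delta^3$. Finally,
$$E'\lesssim(\eta t^{-1}+t^{-2})E+\Lambda t^{-1}(1+E^{2/3}),$$
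so $E\le\Lambda$. ∎

This improves (B2). One quantity must be bounded by an absolute multiple of $\varepsilon$.

**Lemma 6.** *$|\Omega^2\phi_t|\le K\varepsilon t^{-2/5}$.*

*Proof.* Let $\mathcal E^2=\sum_{l=2,3}\int\mathbf e[\nabla\Omega^l\phi]\,dx$. The last product estimate above applies to both values of $l$, and gives
$$t\|P\nabla\Omega^l\phi\|_{L^2(dx)}\le\Lambda\mu^{-2}(\eta+\delta^4)\le\Lambda\delta\varepsilon.$$
By (H2) and (4.2) with $W=1$, we get $\mathcal E\le t^{C\eta}(K+\Lambda\delta)\varepsilon\le K\varepsilon t^{1/10}$.

Put $F=\Omega^2\phi_t$, which vanishes on the front and has zero spherical means. For $s\le\min_\omega h$,
$$|F|^2\le K|F|_{3/2}^2\le K\int_0^s|F_s|_1|F|_2\le Kt^{-1}\mathcal E^2.$$
Here we used $|\Omega f|\le t|\nabla f|$ and $dx=r^2ds\,d\omega$.

By (3.7), the remaining layer has thickness at most $\Lambda\eta^2$. By the Hölder bound in (4.1), $F$ varies across it by at most $\Lambda\mu^{-2}\eta/t\le\varepsilon t^{-2/5}$. ∎

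## 5. Transport estimates

**Second derivatives of the cones.** Differentiating (3.1) twice gives
$$|L\Omega^2R|\lesssim\big(|H_r|+|H_p|+|\Omega H_p|+|p||H_{rp}|+|H_{pp}||\Omega^2R|\big)|\Omega^2R|+|\Omega^2H|+|p||\Omega H_r|+|p|^2|H_{rr}|.$$
Since $H_{pp}=O(t^{-2})$, the bracket is $O(\eta t^{-1}+t^{-7/4})$. Lemma 5 gives
$$t|\Omega^2H|\le\Lambda\eta,\qquad t|\Omega H_r|\le\Lambda w^{-1/4},\qquad t|H_{rr}|\le\Lambda w^{-3/4}.$$
By (3.7), the last three terms total at most $\Lambda\eta/t$. Thus $|\Omega^2R|\le\Lambda\eta$, which improves the second half of (B3).

**The quantities in (B1).** We treat four functions $\psi$ together, each with a size $m$:
$$\psi\in\{\phi,\ S\phi,\ \mu\Omega\phi\}\ \text{ with }\ m=\eta w^{1/2},\qquad\psi=\phi_t\ \text{ with }\ m=\varepsilon^{0.6}.$$
Our goal is $t|\partial\psi|\lesssim\delta m$, which holds initially by (2.4). From (B1), Lemmas 4(c) and 5, and integration from the front,
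$$t|\partial\psi|\le m,\qquad t|\psi|\le\Lambda m,\qquad t|\Omega\psi|\le\Lambda\delta m,\qquad t|\Omega^2\psi|\le\Lambda t^{1/2}\delta m.\tag{5.1}$$
Let $\kappa=0$ for $\psi=\phi$ and $\kappa=1$ otherwise. Linearizing (2.1) gives
$$P\psi=-\kappa\big(2\nabla\psi\cdot\mathbf Tv+(\gamma-1)\,\mathbf T\psi\,\Delta\phi\big).\tag{5.2}$$
Put $X=D_-(r\psi)$ and $Y=D_+(r\psi)$. For any $f$,
$$D_\pm D_\mp f=Pf+c^2(\Delta-\partial_r^2)f+D_\pm(v\mp c\omega)\cdot\nabla f.$$
Taking $f=r\psi$ gives the exact identity
$$D_\pm D_\mp(r\psi)=rP\psi+\frac{c^2}r\Delta_S\psi+2v_r\mathbf T\psi+\frac{|v|^2-v_r^2}r\psi+D_\pm(v\mp c\omega)\cdot\nabla(r\psi).\tag{5.3}$$

**The incoming direction.** By (5.1)–(5.3), $|D_-Y|\le\Lambda\delta m/t$. We have $D_-u<0$ and $D_-s\ge1$. So a backward integral curve of $D_-$ stays in the region, and $m$ does not increase along it.

Within time $s\le\Lambda$, and at times at least $t-s\ge0.3t$, the curve reaches the front or the initial slice. On the front $Y=0$. The initial slice is reached only if $t\le C$. Hence $|Y|\le\Lambda\delta m/t$. Together with (5.1), this gives
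$$|\bar\partial\psi|\le\Lambda mt^{-2},\qquad X=2t\psi_t+O(\Lambda m/t).\tag{5.4}$$

**The outgoing direction.** Define
$$y=\tfrac\wp2D_-(r\phi_t)=\wp\,t\,\phi_{tt}+O(\Lambda\eta/t).$$
By (3.3) and (5.4), we may replace $\nabla$ by $-\omega\partial_t$ in (5.2) and in $\partial_r(v_r+c)$, at the cost of faster decaying terms:
$$rP\psi=-\kappa\frac ytX+O(\Lambda\eta mt^{-2}),\qquad\partial_r(v_r+c)=\frac yt+O(\Lambda\eta t^{-2}).\tag{5.5}$$
Also $|D_+(v-c\omega)|\le\Lambda\eta t^{-2}$ by (3.3).

It remains to replace $D_+$ by $L$. Let $\theta=1/2$ for $\psi=\phi_t$ and $\theta=0$ otherwise. Lemma 5 gives $|\Omega X|\le\Lambda\eta w^{1/4-\theta}$ and $|\partial_rX|\le\Lambda w^{-1/4-\theta}$. By (3.7),
$$|(L-D_+)X|\lesssim t^{-2}\big(|p||\Omega X|+|p|^2|\partial_rX|\big)\le\Lambda\eta^3w^{3/4-\theta}t^{-2}\le\Lambda\eta mt^{-2}.$$
So (5.3) becomes
$$LX+\kappa\frac ytX=\frac{c^2}r\Delta_S\psi+O(\Lambda\eta mt^{-2}).\tag{5.6}$$

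**Expansion persists.** Take $\psi=\phi_t$, so that $X(5)=Q$ and $\eta m=\varepsilon^{1.05}$. Along a ray let $b=\exp\int_5^ty\,dt'/t'$. Since $|y|\lesssim\varepsilon^{0.6}$, we have $b\le t^{1/4}$. By (5.6) and Lemma 6,
$$|L(bX)|\le K\varepsilon t^{-23/20}.$$
Thus $|bX-Q|\le K\varepsilon$. Choose $C_0$ to be twice this last constant. Then $Q/2\le bX\le3Q/2$. Since $t\,Lb=\frac\wp2bX$, we obtain
$$y>0,\qquad1+\tfrac14\wp Q\log\tfrac t5\le b\le1+\tfrac34\wp Q\log\tfrac t5,\qquad0<X\le\tfrac32Q\lesssim\delta m.$$

By (3.2), (3.5), (3.7) and (5.5), both $R_u$ and $\mathbf b$ equal $b\,e^{O(\eta)}$. This proves (2.2). Since $h=\int_{u_0}^5R_u\,du$ and $d\le3$, it also improves the first half of (B3).

**Closing (B1).** Because $y>0$, (3.6) and (5.5) give $Ls\ge-\Lambda\eta t^{-2}s$. Hence $w(t')\lesssim w(t)$ along rays for $t'\le t$, now with no loss.

For the other three functions $\psi$, the coefficient $\kappa y/t$ in (5.6) is nonnegative, and the right side is $O(\Lambda\delta mt^{-3/2})$. Therefore $|X|\lesssim\delta m$ in all four cases.

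The bounds on $X$ and $Y$ control $\partial_r(r\psi)$ and $\mathbf T(r\psi)$ by $C\delta m$. Integrating from the front gives $|\psi|\le\Lambda\delta m/t$, and (5.1) controls $\Omega\psi$. Thus $t|\partial\psi|\lesssim\delta m$. Finally,
$$|\nabla\partial\phi|\lesssim|\partial\phi_t|+t^{-1}\big(|\partial\phi|+|\partial Z\phi|\big).$$
So (B1) improves by a factor $C\delta$. This proves Proposition 3. ∎

## 6. Proof of Theorem 2

**Step 1: smooth compatible data.** Write $(\phi_0,\phi_1)$ for the data. Let $\beta_k=L_0^k\phi|_{t=r=5}$, computed from the equation. When $\partial\phi=0$ on $r=5$,
$$\beta_k=2^{k-1}\partial_r^{k-1}\phi_1+G_k,\tag{6.1}$$
where $G_k$ depends only on the jet of $\phi_0$ and on the traces $\partial_r^j\phi_1$ with $j<k-1$. For $k\le4$, the map $\beta_k:H^5\times H^4\to H^{9/2-k}(\mathbb S^2)$ is continuous.

Approximate the data in $H^5\times H^4$ by smooth pairs with $\phi_0=\partial_r\phi_0=0$ on $r=5$. Using (6.1) and a bounded right inverse of the trace map, correct $\phi_1$ successively so that $\beta_1=\dots=\beta_4=0$. By (H0), these smooth corrections tend to zero in $H^4$.

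For $k\ge5$, make $\beta_k$ vanish by adding $s^{k-1}g_k(\omega)\chi(s/\ell_k)$ to $\phi_1$, where $\chi$ is a cutoff equal to 1 near 0. This term has $H^{k-1}$ norm $O(\ell_k^{1/2})$. If the $\ell_k$ decrease fast enough, the sum is smooth and arbitrarily small in $H^4$.

We obtain smooth approximating data with all $\beta_k=0$. They satisfy (H1) and (H2) with $2\varepsilon$ in place of $\varepsilon$, provided the constant $C_0$ of Theorem 2 is four times that of Section 5.

**Step 2: global smooth solutions.** Fix such smooth data and a time $T_0>5$. We first solve $P\tilde\phi=0$ formally at the front, with
$$\tilde\phi\sim\sum_{j\ge2}a_j(t,\omega)s^j,$$
where the $a_j(5,\cdot)$ are the Taylor coefficients of $\phi_0$.

The coefficient of $s$ gives $\dot z=-z^2/t$ for $z=(\gamma+1)ta_2$. Since $z(5)=\wp Q/2>0$, this is solvable for all $t\ge5$. For $j\ge3$, the coefficient of $s^{j-1}$ gives a linear ordinary differential equation for $a_j$, with coefficients determined by the earlier terms.

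Borel's lemma gives a smooth $\tilde\phi$ on $[5,T_0]\times\mathbb R^3$ with this expansion. We take it supported so near the front that $\partial\tilde\phi$ is small. Let $f=P\tilde\phi$ for $r\ge t$, with the coefficients of $P$ evaluated at $\tilde\phi$, and let $f=0$ for $r\le t$. Then $f$ is smooth.

The data of $\tilde\phi$ also have all $\beta_k=0$. By (6.1), they join our data smoothly across $r=5$. Extend the joined data smoothly inward, keeping $c^2>0$. Solve $P\phi=f$ for a short time, and solve (3.1) by characteristics. The front is a null cone for $\tilde\phi$, so uniqueness in the exterior gives $\phi=\tilde\phi$ for $r\ge t$. We are therefore in the setting of Section 3.

Suppose the solution and (B1)–(B3) have been obtained on $[5,T]$, with $T<T_0$. By Proposition 3 the inequalities are strict. Restarting the same construction at time $T$ extends the solution and the inequalities beyond $T$.

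Suppose instead that they have been obtained on $[5,T)$. Then $\partial^2\phi$ is bounded, and the regions $\{r\ge R(t,u_0,\omega)\}$ are uniformly Lipschitz. On these regions, the unweighted energy inequality for $\nabla^j\phi$ and Moser's inequality bound every derivative of $\phi$ up to time $T$. Since $\Omega R$, $\Omega^2R$ and $R_u^{\pm1}$ are bounded, the remaining derivatives of $R$ satisfy, successively, linear transport equations with bounded coefficients. So $\phi$ and $R$ extend smoothly to time $T$.

Thus the solution reaches the arbitrary time $T_0$, and it satisfies all the estimates of Sections 3–5.

**Step 3: passage to the limit.** Work on a bounded time interval. By Lemma 5, the approximating solutions satisfy $|\partial^3\phi|\lesssim w^{-3/4}$ uniformly. This singularity is integrable in $s$, so the functions $\partial^2\phi$ are uniformly bounded in $C^{1/4}$ up to the boundary.

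The functions $R$ are uniformly Lipschitz, with $\Omega^2R$ and $R_u^{-1}$ uniformly bounded. By Arzelà–Ascoli and interpolation, along a subsequence $R$ and $\Omega R$ converge uniformly. So do $\phi$, $\partial\phi$ and $\partial^2\phi$, viewed as functions of $(t,u,\omega)$.

Hence $H_r$ and $H_p$ converge uniformly, and $H_p$ is uniformly Lipschitz in $\omega$. It follows that the rays and $R_u=\exp\int H_r$ converge uniformly.

The limit is a $C^2$ solution with the given data and a $C^1$ optical function. Its rays are null geodesics, because the acoustical metrics converge in $C^1$. Estimate (2.2) passes to the limit, and so does the weighted $H^4$ bound, by weak lower semicontinuity. A diagonal argument covers all times. This proves Theorem 2, and with it Theorem 1. ∎

## References

[ASY] L. Abbrescia, J. Speck, D. Yu, *Two global stability theorems for small-data 3D compressible Euler solutions*, arXiv:2609.08158.

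[C] D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, EMS, 2007.

[K] S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985).

[KWYY] S. Klainerman, Q. Wang, S. Yang, P. Yu, *Inevitable shock formation for 3-D compressible Euler flows*, arXiv:2608.09843.

[L] H. Lindblad, *Global solutions of quasilinear wave equations*, Amer. J. Math. 130 (2008).

[MS] V. Maz'ya, T. Shaposhnikova, *On pointwise interpolation inequalities for derivatives*, Math. Bohem. 124 (1999).

[R] A. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. Roy. Soc. London A 427 (1990), 221–239.

[RM] J. Rauch, F. Massey, *Differentiability of solutions to hyperbolic initial-boundary value problems*, Trans. Amer. Math. Soc. 189 (1974).

[T] M. Taylor, *Partial Differential Equations III*, Springer, Chapters 13 and 16.

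[W] Q. Wang, *On global dynamics of 3-D irrotational compressible fluids*, arXiv:2407.13649.

[Y] D. Yu, *Nontrivial global solutions to some quasilinear wave equations in three space dimensions*, arXiv:2204.12870.

[Z] R. Zhang, *Local and global results on three dimensional rarefaction waves in spherical symmetry*, arXiv:2512.00353.
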